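\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hilbert}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\grad}{\overline{\nabla}}
\newcommand{\lap}{\overline{\Delta}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Ht}{\widetilde{H}}

\title[Classical Solutions for 3D QG: A Short Proof]{A Short Construction of Classical Solutions for the 3D Quasi-Geostrophic System on a Bounded Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

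\begin{document}
\begin{abstract}
We give a short proof of the theorem of Novack and Vasseur on the local existence of classical solutions to the inviscid quasi-geostrophic system in a cylinder. The vertical part of the elliptic operator sends solutions of the underlying boundary value problem to solutions of the same problem. This reduces the required elliptic regularity to the Lax--Milgram estimate and standard regularity on slices.
\end{abstract}
\maketitle

\section{Introduction}

The quasi-geostrophic system models a rapidly rotating, stratified fluid through a single stream function $\Psi$. Let $\Omega\subset\R^2$ be a smooth, bounded, connected open set, and write
\[
I=(0,h),\qquad D=\Omega\times I,\qquad \Gamma=\Omega\times\{0,h\},\qquad \Sigma=\partial\Omega\times I .
\]
The lids $\Gamma$ and the wall $\Sigma$ have outward normals $\nu$ and $\nu_s$, and they meet along the \emph{edges} $\partial\Omega\times\{0,h\}$. Given a positive function $\lambda(z)$, set
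\[
\lap=\partial_{xx}+\partial_{yy},\qquad \M=\partial_z(\lambda\partial_z),\qquad \LL=\lap+\M ,
\]
and let $\grad=(\partial_x,\partial_y,0)$ and $\grad^\perp=(-\partial_y,\partial_x,0)$. The model derived by Novack and Vasseur in \cite{nv18} is
\[
\begin{dcases}
(\partial_t+\grad^\perp\Psi\cdot\grad)(\LL\Psi+\beta_0y)=0 & \text{in } D\\
(\partial_t+\grad^\perp\Psi\cdot\grad)\,\partial_\nu\Psi=0 & \text{on } \Gamma\\
\Psi \text{ depends only on } (z,t) & \text{on } \Sigma\\
\frac{1}{|\partial\Omega|}\int_{\partial\Omega\times\{z\}}\grad\Psi\cdot\nu_s=j(z) & \text{for } z\in I,
\end{dcases}\qquad (QG)
\]
with $\LL\Psi=f$ and $\partial_\nu\Psi=g$ at $t=0$. Here $\beta_0\in\R$, and the values of $\Psi$ on $\Sigma$ are unknown. The divergence theorem forces
\begin{equation}\label{basic}
\int_D f=\int_\Gamma\lambda g+\int_\Sigma j ,
\end{equation}
which is a standing assumption, as it is in \cite{nv19}. By a \emph{classical solution} we mean a function $\Psi\in C([0,T];C^3(\overline D))$ such that $\LL\Psi\in C^1([0,T]\times\overline D)$, $\partial_\nu\Psi\in C^1([0,T]\times\overline\Gamma)$, and all the equations hold pointwise. We write $\bar H^4(\Gamma)$ for the domain of the square of the Dirichlet Laplacian on the lids. It embeds continuously in $H^4(\Gamma)$.

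Our purpose is a simpler proof of the following result, which is \cite[Theorem 1.1]{nv19}.

\begin{theorem}[Novack--Vasseur]\label{main}
Let $(f,g,j)$ satisfy \eqref{basic}, and suppose that
\begin{enumerate}
\item $\lambda\in C^5([0,h])$ is positive, with $\lambda'=\lambda''=\lambda'''=0$ at $z=0,h$;
\item $f\in H^4(D)$ is zero near the edges;
\item $g\in\bar H^4(\Gamma)$ has compact support in $\Gamma$;
\item $j\in H^4(I)$, with $j'=j'''=0$ at $z=0,h$.
\end{enumerate}
Then $(QG)$ has a classical solution on $[0,T_0]$, where
\[
T_0=\frac{c}{N},\qquad N=\|f\|_{H^4}+\|g\|_{\bar H^4}+\|j\|_{H^4}+|\beta_0| ,
\]
and $c>0$ depends only on $\Omega$, $h$ and $\lambda$. In particular, $T_0\gtrsim(\|f\|_{H^4}+\|g\|_{\bar H^4}+\|j\|_{H^4})^{-1}$ for large data.
\end{theorem}

We assume $N>0$, since otherwise $\Psi=0$ is a global solution. Of the boundary and support conditions in (1)--(4), the proof uses only the consequences
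\begin{equation}\label{used}
\partial_\nu f\in H^2_0(\Gamma),\qquad g\in H^4_0(\Gamma),\qquad j'=(\M j)'=0\ \text{ at } z=0,h .
\end{equation}
The last one holds because $(\M j)'=\lambda j'''+2\lambda'j''+\lambda''j'$. So the theorem is true for every positive $\lambda\in C^5([0,h])$ and all $H^4$ data satisfying \eqref{basic} and \eqref{used}. Such data need not vanish near the edges.

\subsection{Previous Results}

Without a lateral wall, the inviscid system was justified as a limit of the primitive equations by Bourgeois and Beale \cite{bb}, and global weak solutions were built by Puel and Vasseur \cite{pv}. On bounded domains, Chen \cite{chen} studied the multi-layer model. Constantin and Nguyen \cite{cn} proved local well-posedness for the surface quasi-geostrophic equation defined through the Dirichlet Laplacian, which corresponds to a different wall condition. Global weak solutions of $(QG)$ were obtained in \cite{nv18}.

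The only earlier proof of Theorem \ref{main} that we know is the one in \cite{nv19}. Its core is an $H^{11/2}$ estimate for the elliptic problem which determines $\Psi$. That estimate starts from the fractional regularity theory of \cite{nv18} and splits the solution in two. One part is treated by a change of variables, an extension to a smooth three-dimensional domain and a repeated bootstrap. The other is treated by reflection across the lids, cutoffs, commutators and tangential differentiation.

We replace all of this by one identity, Lemma \ref{commute}, which we use twice. It raises the $H^1$ bound of Lax--Milgram to an $H^5$ bound, and $H^5$ suffices for the nonlinear argument if $\partial_\nu\Psi$ is measured in $H^{7/2}$. We also propagate the edge conditions differently. In \cite{nv19} they are deduced from the vanishing of $\LL\Psi$ near the edges. Since the transported quantity is $\LL\Psi+\beta_0y$, that vanishing need not persist when $\beta_0\ne0$. We propagate the condition $\partial_\nu\LL\Psi\in H^2_0(\Gamma)$ instead.

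No result of \cite{nv18,nv19} is used, but we take from those papers the variational formulation and the linearization of $(QG)$. The planar boundary condition ``unknown constant value, prescribed total flux'' appears in Temam's work on confined plasmas \cite{temam}. Differentiating an elliptic equation to find corner compatibility conditions is classical for rectangles; see \cite{grisvard,ho}. The use of Schauder's theorem follows Kato's treatment of the planar Euler equations \cite{kato}.

Section 2 proves the elliptic estimate, and Section 3 completes the proof of Theorem \ref{main}. The argument of \cite{nv19} yields $H^{11/2}$ regularity, although the theorem does not assert it. The appendix recovers this extra half derivative and adds uniqueness.

\section{The Elliptic Problem}

\subsection{A Formal Computation}

At each time, the stream function solves a problem of the form
\[
\begin{dcases}
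\LL u=F & \text{in } D\\
\partial_\nu u=G & \text{on }\Gamma\\
u \text{ depends only on } z & \text{on }\Sigma\\
\frac{1}{|\partial\Omega|}\int_{\partial\Omega\times\{z\}}\grad u\cdot\nu_s=j(z) & \text{for } z\in I.
\end{dcases}\qquad (E)
\]
Suppose that $u$ is smooth. The operator $\M$ commutes with $\LL$ and with both conditions on the wall. On the lids, the equation gives
\[
\partial_\nu\M u=\partial_\nu(F-\lap u)=\partial_\nu F-\lap G .
\]
Hence $\M u$ solves $(E)$ with the data
\[
\DD(F,G,j):=(\M F,\ \partial_\nu F-\lap G,\ \M j).
\]
The energy estimate should therefore bound $\M^2u$ in $H^1$. A bound for $\M u$ is also one for $\lap u=F-\M u$, and together they give two more derivatives of $u$. So we expect $\M u\in H^3$ and then $u\in H^5$. We now justify this for weak solutions.

\subsection{Definitions and Standard Facts}

Unless stated otherwise, $C$ denotes a constant depending only on $\Omega$, $h$, $\lambda$ and the Sobolev exponents involved. Every bounded Lipschitz domain $U\subset\R^d$ has an extension operator $\E_U$ which is bounded from $H^s(U)$ to $H^s(\R^d)$ for all $s\geq0$ (\cite[Chapter VI]{stein} and interpolation). Restriction to a plane maps $H^s(\R^3)$ to $H^{s-1/2}(\R^2)$ for $s>1/2$.

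Let $\Ht^s$ be the closure of $C_c^\infty(\Gamma)$ in $H^s(\R^2\times\{0,h\})$. These spaces decrease as $s$ grows, $\Ht^0=L^2(\Gamma)$, and $\Ht^k=H^k_0(\Gamma)$ for positive integers $k$. The operator $\lap$ is bounded from $\Ht^s$ to $\Ht^{s-2}$. By the trace theorem, the integral of $G\varphi$ over either lid extends continuously to $G\in\Ht^{-1/2}$ and $\varphi\in H^1(D)$. We keep the integral notation for this pairing.

\begin{definition}[\textbf{Admissible Data}]
For $k=0,2,4$, let $Y_k$ be the space of triples
\[
(F,G,j)\in H^k(D)\times\Ht^{k-1/2}\times H^k(I),
\]
with the product norm, which satisfy \eqref{basic} and the following conditions:
\begin{enumerate}
\item if $k\geq2$, then $j'=0$ at $z=0,h$;
\item if $k=4$, then also $(\M j)'=0$ at $z=0,h$ and $\partial_\nu F\in H^2_0(\Gamma)$.
\end{enumerate}
\end{definition}

For $k=2,4$, the map $\DD$ is bounded from $Y_k$ to $Y_{k-2}$. Indeed, $\partial_\nu F$ is bounded in $\Ht^{k-2}\subset\Ht^{k-5/2}$ by the trace theorem, and the new triple satisfies \eqref{basic} because
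\[
\int_D\M F=\int_\Gamma\lambda\,\partial_\nu F,\qquad \int_\Gamma\lambda\,\lap G=0,\qquad\int_I\M j=0 .
\]

\begin{definition}[\textbf{Weak Solutions}]
Let $V=H^1_0(\Omega)+\R$. Let $\V$ be the closed subspace of those $u\in H^1(D)$ with $u(\cdot,z)\in V$ for almost every $z$, and let $\Hilbert$ consist of the elements of $\V$ with mean zero. A weak solution of $(E)$ is a function $u\in\V$ such that, for all $\varphi\in\V$,
\begin{equation}\label{weak}
a(u,\varphi):=\int_D\big(\grad u\cdot\grad\varphi+\lambda\,\partial_zu\,\partial_z\varphi\big)=-\int_DF\varphi+\int_\Gamma\lambda G\varphi+\int_\Sigma j\varphi .
\end{equation}
\end{definition}

The form $a$ is coercive on $\Hilbert$ by Poincar\'e's inequality. For data in $Y_0$, the right side of \eqref{weak} is bounded on $\V$ and vanishes on constants. The Lax--Milgram theorem thus gives a unique weak solution $\K(F,G,j)\in\Hilbert$, and
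\begin{equation}\label{energy}
\|\K(F,G,j)\|_{H^1(D)}\leq C\|(F,G,j)\|_{Y_0}.
\end{equation}
A weak solution satisfies $\LL u=F$ in distributions. If $u\in C^2(\overline D)$, Green's formula turns \eqref{weak} into
\[
\int_\Gamma\lambda(\partial_\nu u-G)\varphi+\int_\Sigma(\grad u\cdot\nu_s-j)\varphi=0 .
\]
Taking first $\varphi$ which vanish near the wall, and then $\varphi=\varphi(z)$, shows that $(E)$ holds pointwise.

We need only two facts from regularity theory. For $0\leq s\leq4$,
\begin{equation}\label{factor}
\begin{aligned}
\|v\|_{H^{s+2}(\Omega)}&\leq C\big(\|\lap v\|_{H^s(\Omega)}+\|v\|_{H^1(\Omega)}\big)&&\text{for } v\in V,\\
\|v\|_{H^{s+2}(I)}&\leq C\big(\|\M v\|_{H^s(I)}+\|v\|_{H^1(I)}\big)&&\text{for } v\in H^1(I).
\end{aligned}
\end{equation}
Here and below, an estimate includes the assertion that its left side is finite whenever its right side is. The first line is Dirichlet regularity on a smooth planar domain (\cite[Theorem 8.13]{gt} and interpolation), applied to $v$ minus its boundary value. The second follows from $\lambda v'\in H^{s+1}(I)$ and $1/\lambda\in C^5$.

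\begin{lemma}[\textbf{Slicing}]\label{slice}
If $u\in\V$ and $0\leq s\leq4$, then
\[
\|u\|_{H^{s+2}(D)}\leq C\big(\|\lap u\|_{H^s(D)}+\|\M u\|_{H^s(D)}+\|u\|_{H^1(D)}\big).
\]
\end{lemma}

\begin{proof}
For $r\geq0$ we have
\begin{equation}\label{product}
\|u\|_{H^r(D)}\approx\|u\|_{L^2(I;H^r(\Omega))}+\|u\|_{L^2(\Omega;H^r(I))}.
\end{equation}
On $\R^2\times\R$ this is Plancherel's theorem, and it passes to $D$ by restriction and by the extension $\E_\Omega\otimes\E_I$. Apply \eqref{factor} on almost every horizontal slice and almost every vertical segment. Then square, integrate, and use \eqref{product} with $r=s$ and $r=s+2$.
\end{proof}

\subsection{Higher Regularity}

\begin{lemma}[\textbf{Commutation}]\label{commute}
If $(F,G,j)\in Y_2$, then, as distributions on $D$,
\[
\M\K(F,G,j)=\K\DD(F,G,j)+\frac1{|D|}\int_\Gamma\lambda G .
\]
\end{lemma}

\begin{proof}
Let $u=\K(F,G,j)$, and let $w$ be the right side of the identity. The embedding $V\subset L^2(\Omega)$ is compact and dense. Hence $L^2(\Omega)$ has an orthonormal basis of functions $e\in V$, each with an eigenvalue $\mu\geq0$, such that
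\begin{equation}\label{eigen}
\int_\Omega\grad e\cdot\grad v=\mu\int_\Omega ev\qquad\text{for all }v\in V .
\end{equation}
Fix one of them. Write $\widehat v=\int_\Omega ve\,dx\,dy$ and $\gamma=\int_{\partial\Omega}e$. Taking $\varphi=e(x,y)\zeta(z)$ in \eqref{weak}, with $\zeta\in H^1(I)$, shows that $\widehat u\in H^2(I)$ and
\begin{equation}\label{ode1}
(\M-\mu)\widehat u=\widehat F-\gamma j\ \text{ in } I,\qquad\partial_\nu\widehat u=\widehat G\ \text{ at } z=0,h .
\end{equation}
We have $\widehat{\lap G}=-\mu\widehat G$, by \eqref{eigen} when $G\in C_c^\infty(\Gamma)$ and by density when $G\in\Ht^{3/2}$. Since $w$ is a weak solution with data $\DD(F,G,j)$, the same test functions give
\begin{equation}\label{ode2}
(\M-\mu)\widehat w=\M(\widehat F-\gamma j)\ \text{ in } I,\qquad\partial_\nu\widehat w=\partial_\nu\widehat F+\mu\widehat G\ \text{ at } z=0,h .
\end{equation}
By \eqref{ode1}, the function $\M\widehat u=\mu\widehat u+\widehat F-\gamma j$ belongs to $H^2(I)$. It also solves \eqref{ode2}, because $j'=0$ at the endpoints. The difference $r=\widehat w-\M\widehat u$ therefore satisfies $\int_I(\lambda|r'|^2+\mu r^2)=0$. If $\mu>0$, then $r=0$. If $\mu=0$, then $e$ and $r$ are constant, and again $r=0$ since
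\[
\int_Ir=e\Big(\int_Dw-\int_\Gamma\lambda G\Big)=0 .
\]
So for each $\zeta\in C_c^\infty(I)$, the function $\int_I(u\,\M\zeta-w\zeta)\,dz\in L^2(\Omega)$ is orthogonal to every $e$ and must vanish. This means that $\M u=w$.
\end{proof}

\begin{theorem}[\textbf{Higher Regularity}]\label{regularity}
For $k=0,2,4$ and $(F,G,j)\in Y_k$,
\[
\|\K(F,G,j)\|_{H^{k+1}(D)}\leq C\|(F,G,j)\|_{Y_k}.
\]
\end{theorem}

\begin{proof}
The case $k=0$ is \eqref{energy}. Let $k\in\{2,4\}$ and $u=\K(F,G,j)$. Lemma \ref{commute} and the case $k-2$, applied to $\DD(F,G,j)$, give
\[
\|\M u\|_{H^{k-1}(D)}\leq C\|(F,G,j)\|_{Y_k}.
\]
The same bound follows for $\lap u=F-\M u$. Now apply Lemma \ref{slice} with $s=k-1$.
\end{proof}

\section{Construction of a Classical Solution}

We recall the standard estimate for linear transport on the whole space.

\begin{lemma}[{\cite[Theorems 3.14 and 3.19]{bcd}}]\label{transport}
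Let $s>1+d/2$. Let $b\in C([0,T];C^1_b(\R^d))$ be a vector field with $\sup_t\|b(t)\|_{H^s}\leq A$, and let $X_t$ be its flow. For $\theta_0\in H^s(\R^d)$, the solution $\theta(t)=\theta_0\circ X_t^{-1}$ of $\partial_t\theta+b\cdot\nabla\theta=0$ belongs to $C([0,T];H^s)$, and
\[
\|\theta(t)\|_{H^s}\leq Ce^{CAt}\|\theta_0\|_{H^s},\qquad C=C(s,d).
\]
\end{lemma}

Let $R>0$ be a number to be chosen, put $T=1/R$, and define
\[
B=\big\{\Psi\in C([0,T];\Hilbert):\ \|\Psi(t)\|_{H^5(D)}\leq R\ \text{ and }\ \partial_\nu\Psi(t)\in H^3_0(\Gamma)\ \text{ for all } t\big\}.
\]
This set is convex and contains $0$. It is closed in $C([0,T];\Hilbert)$, because both conditions survive weak limits in $H^5(D)$.

For $\Psi\in B$, interpolation shows that $\E_D\Psi$ is continuous in time with values in $H^s(\R^3)$ for every $s<5$, and hence in $C^3_b(\R^3)$. Let $X_t$ be the flow of
\[
b=\grad^\perp\E_D\Psi .
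\]
This field is horizontal and divergence free, so $X_t$ is a $C^1$ diffeomorphism which preserves each horizontal plane and its area measure. For $0\leq z\leq h$, the function $\Psi(t)$ is constant on $\partial\Omega\times\{z\}$, so $b$ is tangent to that set. By uniqueness of trajectories, $X_t$ preserves both $\partial\Omega\times\{z\}$ and $\Omega\times\{z\}$. Extend $g$ by zero to $\R^2\times\{0,h\}$, and set
\[
Q(t)=\big(\E_D(f+\beta_0y)\big)\circ X_t^{-1},\qquad F(t)=Q(t)|_D-\beta_0y,\qquad G(t)=g\circ X_t^{-1}.
\]
We look for a fixed point of the map
\[
\Sol(\Psi)(t)=\K\big(F(t),G(t),j\big).
\]

\begin{claim}\label{claim1}
The triple $(F,G,j)$ belongs to $C([0,T];Y_4)$ and has norm at most $CN$, where $C$ is independent of $R$ and $\Psi$.
\end{claim}

\begin{proof}
The field $b$ is bounded by $CR$ in $H^4(\R^3)$, and its restrictions to the planes $z=0,h$ are bounded by $CR$ in $H^{7/2}(\R^2)$. Since $RT=1$, Lemma \ref{transport} gives
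\begin{equation}\label{bounds}
\|Q\|_{C([0,T];H^4)}+\|G\|_{C([0,T];H^{7/2})}\leq CN .
\end{equation}
If $g$ has compact support in $\Gamma$, then so does $G(t)$, and mollification shows that $G(t)\in\Ht^{7/2}$. This extends to all $g\in H_0^4(\Gamma)$ by density, as $g\mapsto G(t)$ is linear and bounded on $H^{7/2}$. The flow conserves $\int_DF$ and the integral of $G$ over each lid, so \eqref{basic} persists. The conditions on $j$ are part of \eqref{used}.

It remains to show that $P=\partial_\nu F=\partial_\nu Q$ lies in $H^2_0(\Gamma)$. By \eqref{bounds}, $Q$ is continuous in time with values in $C^2_b$. We may therefore differentiate $\partial_tQ+b\cdot\nabla Q=0$ in $z$, which gives
\[
(\partial_t+b\cdot\grad)P=Z:=-\grad^\perp(\partial_\nu\Psi)\cdot\grad Q\qquad\text{on }\overline\Gamma .
\]
Consequently,
\[
P(t)\circ X_t=\partial_\nu f+\int_0^tZ(\tau)\circ X_\tau\,d\tau .
\]
Here $Z\in C([0,T];C^1(\overline\Gamma))$. Both $Z$ and $\grad Z$ vanish on the edges, because $\partial_\nu\Psi\in H^3_0(\Gamma)$. By \eqref{used}, so do $\partial_\nu f$ and $\grad\partial_\nu f$. Since the flow preserves the edges, the chain rule shows that $P(t)$ and $\grad P(t)$ vanish there too. As $P(t)\in H^{5/2}(\Gamma)$, we conclude that $P(t)\in H^2_0(\Gamma)$.
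\end{proof}

\begin{claim}\label{claim2}
There is a constant $C_*=C_*(\Omega,h,\lambda)$ such that, for $R=C_*N$, the set $\Sol(B)$ is a relatively compact subset of $B$.
\end{claim}

\begin{proof}
Claim \ref{claim1} and Theorem \ref{regularity} give $\Sol(\Psi)\in C([0,T];H^5(D))$, with norm at most $C_*N$ for some $C_*$ independent of $R$. Choose $R=C_*N$. Since $\partial_\nu\Sol(\Psi)(t)=G(t)\in H^3_0(\Gamma)$, we have $\Sol(\Psi)\in B$.

By \eqref{bounds} and the transport equations, $|\partial_tF|$ and $|\partial_tG|$ are at most $CRN$. Then \eqref{energy} gives
\[
\|\Sol(\Psi)(t)-\Sol(\Psi)(t')\|_{H^1(D)}\leq CRN|t-t'| .
\]
The embedding $H^5(D)\subset H^1(D)$ is compact, so the Arzel\`a--Ascoli theorem applies.
\end{proof}

\begin{claim}\label{claim3}
The map $\Sol$ has a fixed point in $B$, and this fixed point is a classical solution of $(QG)$.
\end{claim}

\begin{proof}
Suppose that $\Psi_n\to\Psi$ in $B$. By interpolation, $b_n\to b$ uniformly on $[0,T]\times\R^3$. By Gr\"onwall's inequality the inverse flows converge uniformly, and hence $F_n\to F$ and $G_n\to G$ uniformly. Then $\Sol(\Psi_n)\to\Sol(\Psi)$ by \eqref{energy}. Thus $\Sol$ is a continuous self-map of a nonempty closed convex subset of a Banach space, with relatively compact image. By Schauder's theorem \cite[Corollary 11.2]{gt}, it has a fixed point $\Psi$.

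This function belongs to $C([0,T];H^5(D))\subset C([0,T];C^3(\overline D))$, so it solves $(E)$ pointwise with data $(F(t),G(t),j)$. In particular, both conditions on the wall hold. The functions $\LL\Psi+\beta_0y=Q$ and $\partial_\nu\Psi=G$ are $C^1$ in space and time, are transported by $\grad^\perp\Psi$, and have the required initial values.
\end{proof}

This proves Theorem \ref{main}, with $T_0=T=(C_*N)^{-1}$.

\section{Appendix}

Nothing in this section is needed for Theorem \ref{main}. We show that the same argument reaches $H^{11/2}$ if \eqref{energy} is improved by half a derivative. The case $k=0$ below is \cite[Theorem 3.2]{nv18}, of which we give a short proof.

\begin{prop}[\textbf{The Last Half Derivative}]\label{half}
Let $k\in\{0,2,4\}$, let $(F,G,j)\in Y_k$, and suppose that $G\in\Ht^k$. Then
\[
\|\K(F,G,j)\|_{H^{k+3/2}(D)}\leq C\big(\|F\|_{H^k}+\|G\|_{\Ht^k}+\|j\|_{H^k}\big).
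\]
\end{prop}

\begin{proof}
For $k=2,4$ we have $\partial_\nu F-\lap G\in\Ht^{k-2}$. The induction in Theorem \ref{regularity}, now with $s=k-1/2$, therefore reduces the claim to $k=0$.

Let $u=\K(F,G,j)$. By the Lax--Milgram theorem, $u$ is the sum of the solutions $v\in\V$ of the two problems
\begin{equation}\label{shifted}
a(v,\varphi)+\int_Dv\varphi=\int_Dp\varphi+\int_{\partial U\times W}q\varphi\qquad\text{for all }\varphi\in\V,
\end{equation}
where $(U,W,p,q)$ is either $(I,\Omega,u-F,\lambda G)$ or $(\Omega,I,0,j)$. We treat them together. Let $(e_n)$ be the orthonormal basis of $L^2(W)$ given by \eqref{eigen} if $W=\Omega$, and by the Neumann eigenfunctions of $-\M$ if $W=I$. Write the eigenvalues as $\kappa_n^2-1$, with $\kappa_n\geq1$. Let $v_n,p_n,q_n$ be the coefficients of $v,p,q$ in this basis, and put
\[
A_n=\|v_n\|_{H^1(U)}+\kappa_n\|v_n\|_{L^2(U)},\qquad d_n=\|p_n\|_{L^2(U)}+\|q_n\|_{L^2(\partial U)} .
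\]
Take $\varphi=v_ne_n$ in \eqref{shifted} and use the trace inequality $\|v_n\|_{L^2(\partial U)}^2\leq C\|v_n\|_{L^2}\|v_n\|_{H^1}$. This gives $A_n^2\leq C\kappa_n^{-1/2}d_nA_n$, so $A_n\leq C\kappa_n^{-1/2}d_n$. Next, \eqref{shifted} shows that $\kappa_n^2v_n-p_n$ equals $\M v_n$ if $U=I$, and $\lap v_n$ if $U=\Omega$. Hence $\|v_n\|_{H^2(U)}\leq C\kappa_n^{1/2}d_n$ by \eqref{factor}. Interpolating between $H^1$ and $H^2$, we obtain
\[
\|v_n\|_{H^{3/2}(U)}+\kappa_n^{3/2}\|v_n\|_{L^2(U)}\leq Cd_n .
\]
The bound $\|\sum c_ne_n\|_{H^s(W)}^2\leq C\sum\kappa_n^{2s}c_n^2$ holds for $s=0$, for $s=2$ by \eqref{factor}, and so for $s=3/2$ by interpolation. Therefore \eqref{product} and Parseval's identity give
\[
\|v\|_{H^{3/2}(D)}^2\leq C\sum_nd_n^2\leq C\big(\|p\|_{L^2}^2+\|q\|_{L^2}^2\big).
\]
Finally, \eqref{energy} controls the contribution of $u$ to $p$.
\end{proof}

Now repeat Section 3 with $H^{11/2}$ in place of $H^5$, with $H^4$ and $\Ht^4$ in place of $H^{7/2}$ and $\Ht^{7/2}$, and with Proposition \ref{half} in place of Theorem \ref{regularity}. The field $b$ is then bounded by $CR$ in $H^4$ both on $\R^3$ and on the planes $z=0,h$, and nothing else changes. After decreasing $c$, we obtain a solution
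\[
\Psi\in C\big([0,T_0];H^{11/2}(D)\big),\qquad\sup_t\|\Psi(t)\|_{H^{11/2}}\leq CN .
\]

Classical solutions are also unique, up to adding a function of time. Let $\psi$ be the difference of two mean-zero classical solutions with the same data. Then $\psi=\K(\LL\psi,\partial_\nu\psi,0)$. Put $m(t)=\|\LL\psi\|_{L^2(D)}^2+\|\partial_\nu\psi\|_{L^2(\Gamma)}^2$. Subtracting the transport equations and integrating by parts, then using the trace theorem and Proposition \ref{half} with $k=0$, we find
\[
m'\leq C\big(\|\grad\psi\|_{L^2(D)}+\|\grad\psi\|_{L^2(\Gamma)}\big)m^{1/2}\leq C\|\psi\|_{H^{3/2}(D)}\,m^{1/2}\leq Cm ,
\]
where $C$ now depends on the two solutions as well. Since $m(0)=0$, we have $\psi=0$.

\end{document}
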